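\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\HH}{\mathbf{H}_\sigma}
\newcommand{\VV}{\mathbf{V}_\sigma}
\newcommand{\WW}{\mathbf{W}_\sigma}
\newcommand{\Ast}{\mathbf{A}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hu}{\widehat{\mathbf{u}}}
\newcommand{\hp}{\widehat{\phi}}
\newcommand{\hm}{\widehat{\mu}}

\begin{document}

\title{A Short Proof of Well-posedness for a Hydrodynamic Phase-field Model of Functionalized Membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
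We give a short proof of the well-posedness theory of Wu and Yang for the three dimensional Navier--Stokes equations coupled with the sixth-order functionalized Cahn--Hilliard equation, with variable viscosity and mobility. It covers global weak solutions, the three uniqueness criteria, local strong solutions and the two blow-up criteria. One Lipschitz estimate handles all nonlinear terms of the chemical potential, one quadratic inequality handles all uniqueness criteria, and the strong estimate for the velocity closes without any higher-order estimate for the phase function. We also correct the time integrability stated for the pressure.
\end{abstract}

\section{Introduction}

Amphiphilic molecules in a solvent assemble into bilayers, which are deformed by the surrounding flow and act back on it. A phase-field description of such structures is provided by the functionalized Cahn--Hilliard energy \cite{GS90,PW09}
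\begin{equation}\label{E}
E(\phi)=\int_\Omega\Big[\frac12\big(-\Delta\phi+f(\phi)\big)^2+\eta\Big(\frac12|\nabla\phi|^2+F(\phi)\Big)\Big]\dd x,
\end{equation}
where $F(s)=\frac14(s^2-1)^2$, $f=F'$ and $\eta\in\mathbb R$. For vesicle--fluid models with a fourth-order phase equation, weak solutions were constructed in \cite{DLL07} and strong solutions were studied in \cite{WX13}. The sixth-order equation without flow is treated in \cite{SW20} for a logarithmic potential, and its coupling with a Brinkman flow in \cite{CGSS}.

This paper concerns the system of Wu and Yang \cite{WY}. In a bounded domain $\Omega\subset\mathbb R^3$, the velocity $\uu$, the pressure $P$ and the phase function $\phi$ satisfy
\begin{align}
&\partial_t\uu+(\uu\cdot\nabla)\uu-\nabla\cdot(2\nu(\phi)D\uu)+\nabla P=\mu\nabla\phi,\qquad \nabla\cdot\uu=0,\label{NS}\\
&\partial_t\phi+\uu\cdot\nabla\phi=\nabla\cdot(m(\phi)\nabla\mu),\label{CH}\\
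&\mu=-\Delta\omega+(f'(\phi)+\eta)\omega,\qquad \omega=-\Delta\phi+f(\phi),\label{pot}
\end{align}
with $D\uu=\frac12(\nabla\uu+\nabla^{\mathrm T}\uu)$, together with
\begin{equation}\label{IC}
\uu=\mathbf 0,\quad \partial_{\mathbf n}\phi=\partial_{\mathbf n}\Delta\phi=\partial_{\mathbf n}\mu=0\quad\text{on }\partial\Omega,\qquad (\uu,\phi)|_{t=0}=(\uu_0,\phi_0).
\end{equation}
Their well-posedness result has four parts \cite[Theorems 2.1--2.4]{WY}: existence of global weak solutions, conditional uniqueness, local strong well-posedness, and blow-up criteria. We know of no other proof of it. Our aim is to prove all four parts by a shorter argument, which uses no result of \cite{WY} and rests on three observations.

First, $\mu=\Delta^2\phi+B(\phi)\phi$, where $B(a)$ is a second-order operator whose coefficients are polynomials in $a$. Since $H^2$ is an algebra, this gives at once a Lipschitz estimate (Lemma \ref{lem:L}). It replaces the term-by-term computations made separately in \cite{WY} for existence, uniqueness and regularity. We also write the coupling terms as $\phi\uu$ and $\phi\nabla\mu$, so that only the $L^\infty$ norm of $\phi$ is needed to estimate them.

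Second, the three uniqueness criteria matter only through one quadratic inequality, namely \eqref{form}. By doubling the time variable we compare two weak solutions using this inequality alone. This removes the case-by-case study of $\partial_t\uu_i$ in dual spaces \cite[Lemma 3.3]{WY} and the approximation of the velocities in the corresponding norms.

Third, the higher-order estimates can be done one after the other. In \cite{WY}, three differential inequalities are combined into one for a weighted functional of $(\uu,\phi,\mu)$. However, the energy already bounds the force $\phi\nabla\mu$ in $L^2_tL^2_x$, so the velocity estimate closes by itself. The phase estimate then follows from the linear Gronwall lemma. Hence the lifespan does not depend on $\|\phi_0\|_{H^5}$, and the blow-up criteria need no higher-order estimate for $\phi$ at all.

Several ingredients are borrowed. The Galerkin scheme, the separation of $\Delta^2\phi$ from $\mu$, the subtraction of the phase energy from the total energy, and the choice of test functions are as in \cite{WY}. The tests with $\Ast\uu$ and $\partial_t\mu$ and the use of the Stokes pressure come from Giorgini, Miranville and Temam \cite{GMT}; we replace their pressure interpolation inequality by an Ehrling-type compactness argument. Treating the flow and the phase equation in turn is familiar from Abels \cite{Ab}. The trilinear bounds behind \eqref{form} are those of \cite{Se,Be,Ri}, and we reprove them. Reading such bounds as multiplier conditions is standard \cite{LR}, and doubling of variables is due to Kruzhkov \cite{Kr}.

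One statement has to be corrected. In \cite[Definition 2.2]{WY} the pressure of a strong solution is placed in $L^\infty(0,T;H^1)$. For general $\uu_0\in\VV$ this is false, and we prove $P\in L^2(0,T;H^1)$ instead. Every other assertion of the four theorems is obtained in full.

Section 2 fixes the setting and states the theorems. Section 3 treats weak solutions and Section 4 strong solutions. The appendix gives the counterexample for the pressure.

\section{Main Results}

\subsection{Preliminaries}

The domain $\Omega$ is always at least of class $C^5$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and $\langle\cdot,\cdot\rangle$ for duality pairings. As in \cite{WY}, the spaces $W^{s,p}$ of non-integer order are defined by complex interpolation. We use the following textbook facts \cite{Gr,LM,Si,Te,Tr}.

\smallskip
\emph{Sobolev inequalities.} The embedding $H^2\subset C(\overline\Omega)$ is compact, and
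\begin{align}
\|a\psi\|_{H^k}&\le C\|a\|_{H^2}\|\psi\|_{H^k}, && k=0,1,2,\label{prod}\\
\|\psi\|_{L^r}&\le C\|\psi\|^{\frac3r-\frac12}\|\psi\|_{H^1}^{\frac32-\frac3r}, && 2\le r\le6.\label{GN}
\end{align}
Also $W^{s,p}\subset W^{j,r}$ if $j\in\{0,1\}$, $1<p\le r<\infty$ and $s-\frac3p=j-\frac3r$.

\smallskip
\emph{The Neumann Laplacian.} Suppose $\Omega$ is of class $C^{k+2}$. A weak solution of $-\Delta\psi=h$, $\partial_{\mathbf n}\psi=0$ satisfies $\|\psi\|_{H^{k+2}}\le C(\|h\|_{H^k}+\|\psi\|)$. For $2\le k\le5$, let $H^k_N$ consist of the $\psi\in H^k$ with $\partial_{\mathbf n}\psi=0$ and, if $k\ge4$, also $\partial_{\mathbf n}\Delta\psi=0$. Let $w_j$ be the orthonormal Neumann eigenfunctions, with eigenvalues $0=\lambda_1<\lambda_2\le\cdots$. For $k=-1,0,\dots,5$, the sum $\sum_j(1+\lambda_j)^k\langle\psi,w_j\rangle^2$ is the square of an equivalent norm on $(H^1)^*,L^2,H^1,H^2_N,\dots,H^5_N$, respectively. Therefore the projections $\Pi_n$ onto $W_n=\operatorname{span}\{w_1,\dots,w_n\}$ are uniformly bounded and converge strongly to the identity in each of these spaces. Moreover, for every $\varepsilon>0$,
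\begin{align}
&\|\psi\|_{H^5}\le C(\|\nabla\Delta^2\psi\|+\|\psi\|), &&\|\psi\|_{H^3}\le\varepsilon\|\nabla\Delta^2\psi\|+C_\varepsilon\|\psi\| &&\text{on }H^5_N,\label{N1}\\
&\|\psi\|_{H^2}\le C\big(\|\Delta\psi\|+|(\psi,1)|\big), &&\|\psi\|\le\varepsilon\|\Delta\psi\|+C_\varepsilon\|\psi\|_{(H^1)^*} &&\text{on }H^2_N,\label{N2}
\end{align}
and $L^2(0,T;H^5_N)\cap H^1(0,T;(H^1)^*)$ embeds continuously in $C([0,T];H^2_N)$.

\smallskip
\emph{The Stokes operator.} Let $\HH$ and $\VV$ be the closures of the solenoidal test fields in $\mathbf L^2$ and $\mathbf H^1$, and let $\WW=\VV\cap\mathbf H^2$. The orthogonal complement of $\HH$ in $\mathbf L^2$ is $\nabla H^1$. On $\VV$ we have $2\|D\vv\|^2=\|\nabla\vv\|^2$. The form $b(\uu,\vv,\zz)=((\uu\cdot\nabla)\vv,\zz)$ is continuous on $\VV^3$ and antisymmetric in its last two arguments. The Stokes operator $\Ast:\WW\to\HH$ satisfies
\begin{equation}\label{stokes}
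\Ast\vv=-\Delta\vv+\nabla\pi,\qquad \|\vv\|_{H^2}+\|\pi\|_{H^1}\le C\|\Ast\vv\|,
\end{equation}
where $\pi$ has mean zero and depends linearly on $\vv$. The projection $Q_n$ onto the span $\mathbf V_n$ of the first $n$ eigenfunctions of $\Ast$ is orthogonal in $\HH$, $\VV$ and $\WW$, with norms $\|\cdot\|$, $\|\nabla\cdot\|$ and $\|\Ast\cdot\|$. If $\uu\in L^2(0,T;\WW)\cap H^1(0,T;\HH)$, then $\uu\in C([0,T];\VV)$ and $\frac{\mathrm d}{\mathrm dt}\|\nabla\uu\|^2=2(\partial_t\uu,\Ast\uu)$.

\smallskip
\emph{The Aubin--Lions--Simon lemma.} Let $X\subset Y\subset Z$ be Banach spaces, the first embedding being compact. Consider a sequence bounded in $L^r(0,T;X)$ whose time derivatives are bounded in $L^{4/3}(0,T;Z)$. It is relatively compact in $L^2(0,T;Y)$ if $r=2$, and in $C([0,T];Y)$ if $r=\infty$.

\smallskip
We regard \eqref{pot} as defining maps $\omega(\phi)$ and $\mu(\phi)$. Since $\nabla f(\phi)=f'(\phi)\nabla\phi$ and $f(\phi)=(\phi^2-1)\phi$, we have
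\begin{gather*}
\mu(\phi)=\Delta^2\phi+L(\phi),\qquad L(\phi):=B(\phi)\phi,\\
B(a)\psi:=-\nabla\cdot(f'(a)\nabla\psi)+(f'(a)+\eta)\big((a^2-1)\psi-\Delta\psi\big).
\end{gather*}

\begin{lemma}\label{lem:L}
Let $k\in\{0,1\}$, and let $\phi_1,\phi_2\in H^{k+2}$ have $H^2$ norm at most $R$. Then
\begin{equation}\label{Lip}
\|L(\phi_1)-L(\phi_2)\|_{H^k}\le C_R\big(\|\phi_1-\phi_2\|_{H^{k+2}}+\|\phi_2\|_{H^{k+2}}\|\phi_1-\phi_2\|_{H^2}\big).
\end{equation}
If $\phi\in H^5_N$ and $\|\phi\|_{H^2}\le R$, then $\omega(\phi)\in H^2_N$ and
\begin{equation}\label{muom}
\|L(\phi)\|_{H^1}\le C_R\|\phi\|_{H^3},\qquad \|\mu(\phi)\|_{H^1}+\|\omega(\phi)\|_{H^3}\le C_R\|\phi\|_{H^5}.
\end{equation}
\end{lemma}

\begin{proof}
The coefficients of $B(a)$ are polynomials in $a$, so they are bounded and Lipschitz on balls of the algebra $H^2$. By \eqref{prod}, the same holds for $B:H^2\to\mathcal L(H^{k+2},H^k)$. Now \eqref{Lip} follows from
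\[
L(\phi_1)-L(\phi_2)=B(\phi_1)(\phi_1-\phi_2)+(B(\phi_1)-B(\phi_2))\phi_2.
\]
Taking $\phi_2=0$ gives the bounds for $L$ and $\mu$. The claims about $\omega$ follow from $\nabla f(\phi)=f'(\phi)\nabla\phi$ and \eqref{prod}.
\end{proof}

\subsection{Statement of main results}

Throughout, $\eta\in\mathbb R$ is arbitrary, $F$ and $f$ are as in \eqref{E}, and we assume:
\begin{itemize}
\item[(A1)] $\nu\in C^1(\mathbb R)$ and $\nu\ge\nu_*>0$;
\item[(A2)] $m\in C^1(\mathbb R)$ and $m\ge m_*>0$.
\end{itemize}
In \cite{WY} both functions are of class $C^2$. The total energy is $\mathcal E(t)=\frac12\|\uu(t)\|^2+E(\phi(t))$.

\begin{definition}\label{def:weak}
Let $(\uu_0,\phi_0)\in\HH\times H^2_N$. A weak solution on $[0,T]$ is a quadruple $(\uu,\phi,\mu,\omega)$ with
\begin{align*}
&\uu\in L^\infty(0,T;\HH)\cap L^2(0,T;\VV)\cap W^{1,\frac43}(0,T;\VV^*),\\
&\phi\in L^\infty(0,T;H^2_N)\cap L^2(0,T;H^5_N)\cap H^1(0,T;(H^1)^*),\\
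&\mu\in L^2(0,T;H^1),\qquad \omega\in L^\infty(0,T;L^2)\cap L^2(0,T;H^3_N),
\end{align*}
which takes the initial values, satisfies \eqref{pot} almost everywhere, and has the following two properties. For a.a.\ $t$, all $\vv\in\VV$ and all $\psi\in H^1$,
\begin{equation}\label{weak}
\begin{aligned}
&\langle\partial_t\uu,\vv\rangle+b(\uu,\uu,\vv)+(2\nu(\phi)D\uu,\nabla\vv)=(\mu\nabla\phi,\vv),\\
&\langle\partial_t\phi,\psi\rangle+(\uu\cdot\nabla\phi,\psi)+(m(\phi)\nabla\mu,\nabla\psi)=0.
\end{aligned}
\end{equation}
For $s=0$ and for a.a.\ $s>0$, and for all $t\in[s,T]$,
\begin{equation}\label{EI}
\mathcal E(t)+\int_s^t\!\!\int_\Omega\big(2\nu(\phi)|D\uu|^2+m(\phi)|\nabla\mu|^2\big)\dd x\dd\tau\le\mathcal E(s).
\end{equation}
A global weak solution is a weak solution on every $[0,T]$ with $\uu\in L^\infty(0,\infty;\HH)\cap L^2(0,\infty;\VV)$, $\phi\in L^\infty(0,\infty;H^2_N)$ and $\omega\in L^\infty(0,\infty;L^2)$.
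\end{definition}

Point values in time refer to the representatives for which $\uu$ is weakly continuous in $\HH$ and $\phi$ is continuous in $H^2_N$.

\begin{theorem}[Existence]\label{thm:ex}
Let $\Omega$ be of class $C^5$. Every $(\uu_0,\phi_0)\in\HH\times H^2_N$ is the initial value of a global weak solution.
\end{theorem}

\begin{theorem}[Conditional uniqueness]\label{thm:un}
Let $\Omega$ be of class $C^5$. Two weak solutions $(\uu_1,\phi_1)$ and $(\uu_2,\phi_2)$ on $[0,T]$ with the same initial value coincide as soon as $\uu_1$ satisfies one of the following:
\begin{itemize}
\item[\rm(a)] $\uu_1\in L^q(0,T;\mathbf L^p)$, where $\frac2q+\frac3p=1$ and $3<p\le\infty$;
\item[\rm(b)] $\nabla\uu_1\in L^q(0,T;\mathbf L^p)$, where $\frac2q+\frac3p=2$ and $\frac32<p\le\infty$;
\item[\rm(c)] $\uu_1\in L^q(0,T;\mathbf W^{s,p})$, where $\frac2q+\frac3p=1+s$, $1<p,q<\infty$ and $s\ge0$.
\end{itemize}
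\end{theorem}

\begin{definition}\label{def:strong}
Let $(\uu_0,\phi_0)\in\VV\times H^5_N$. A strong solution on $[0,T]$ satisfies \eqref{NS}--\eqref{IC} almost everywhere and has the regularity
\begin{align*}
&\uu\in L^\infty(0,T;\VV)\cap L^2(0,T;\WW)\cap H^1(0,T;\HH),\qquad P\in L^2(0,T;H^1),\\
&\phi\in L^\infty(0,T;H^5_N)\cap L^2(0,T;H^6),\qquad \partial_t\phi\in L^\infty(0,T;(H^1)^*)\cap L^2(0,T;H^2_N),\\
&\mu\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2_N),\qquad \omega\in L^\infty(0,T;H^3_N)\cap L^2(0,T;H^4).
\end{align*}
The pressure is normalized to have mean zero.
\end{definition}

\begin{theorem}[Local well-posedness]\label{thm:loc}
Let $\Omega$ be of class $C^6$ and let $(\uu_0,\phi_0)\in\VV\times H^5_N$. There is a unique strong solution on an interval $[0,T_0]$. The time $T_0>0$ depends on the initial value only through an upper bound for $\|\nabla\uu_0\|+\|\phi_0\|_{H^2}$.
\end{theorem}

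\begin{theorem}[Blow-up criteria]\label{thm:bu}
Let $\Omega$ be of class $C^6$, let $T_1<\infty$, and let $(\uu,\phi)$ be a strong solution on $[0,T]$ for every $T<T_1$. It extends as a strong solution beyond $T_1$ if one of the following holds:
\begin{itemize}
\item[\rm(a)] $\uu\in L^q(0,T_1;\mathbf L^p)$, where $\frac2q+\frac3p=1$ and $3<p\le\infty$;
\item[\rm(b)] $\nabla\uu\in L^q(0,T_1;\mathbf L^p)$, where $\frac2q+\frac3p=2$ and $\frac32<p\le3$.
\end{itemize}
\end{theorem}

\section{Global Weak Solutions}

Define $\GG\in\VV^*$ and the flux $\JJ$ by
\begin{equation}\label{GJ}
\langle\GG,\vv\rangle=-(2\nu(\phi)D\uu,D\vv)-(\phi\nabla\mu,\vv),\qquad \JJ=m(\phi)\nabla\mu-\phi\uu.
\end{equation}
Since $\uu$ and $\vv$ are orthogonal to gradients, \eqref{weak} is equivalent to
\begin{equation}\label{sys}
\langle\partial_t\uu,\vv\rangle+b(\uu,\uu,\vv)=\langle\GG,\vv\rangle,\qquad \langle\partial_t\phi,\psi\rangle=-(\JJ,\nabla\psi).
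\end{equation}
The energy law comes from the identity
\begin{equation}\label{cancel}
\langle\GG,\uu\rangle-(\JJ,\nabla\mu)=-\int_\Omega\big(2\nu(\phi)|D\uu|^2+m(\phi)|\nabla\mu|^2\big)\dd x
\end{equation}
and the next lemma.

\begin{lemma}[Coercivity and chain rule]\label{lem:E}
There are $c,C>0$ such that $E(\phi)\ge c\|\phi\|_{H^2}^2-C$ on $H^2_N$. If $\phi\in L^2(0,T;H^5_N)\cap H^1(0,T;(H^1)^*)$, then for all $0\le s\le t\le T$,
\begin{equation}\label{chain}
\big[E(\phi)\big]_s^t=\int_s^t\langle\partial_t\phi,\mu(\phi)\rangle\dd\tau,\qquad
\Big[\frac12\|\Delta\phi\|^2\Big]_s^t=\int_s^t\langle\partial_t\phi,\Delta^2\phi\rangle\dd\tau.
\end{equation}
\end{lemma}

\begin{proof}
Expand the square in \eqref{E}, and use $f'\ge-1$ and $\|\nabla\phi\|^2\le\|\phi\|\|\Delta\phi\|$:
\begin{align*}
E(\phi)&=\frac12\|\Delta\phi\|^2+\int_\Omega\Big[\Big(f'(\phi)+\frac\eta2\Big)|\nabla\phi|^2+\frac12f(\phi)^2+\eta F(\phi)\Big]\dd x\\
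&\ge\frac14\|\Delta\phi\|^2+\int_\Omega\Big[\frac12f(\phi)^2+\eta F(\phi)-C\phi^2\Big]\dd x.
\end{align*}
The last integrand is a polynomial of degree six with positive leading coefficient, so it is at least $\phi^2-C$. This proves coercivity.

For $\phi,\psi\in H^5_N$ we have $E'(\phi)\psi=(\omega,-\Delta\psi+(f'(\phi)+\eta)\psi)=(\mu(\phi),\psi)$, because $\omega\in H^2_N$. Thus \eqref{chain} holds for $\Pi_n\phi\in H^1(0,T;W_n)$. Now $\Pi_n\phi\to\phi$ in $L^2(0,T;H^5)$, in $H^1(0,T;(H^1)^*)$ and in $C([0,T];H^2)$. By \eqref{Lip}, $\mu(\Pi_n\phi)\to\mu(\phi)$ in $L^2(0,T;H^1)$, and we may pass to the limit.
\end{proof}

Suppose $(\uu,\phi)$ has the regularity of Definition \ref{def:weak} and solves \eqref{sys}. By \eqref{cancel} and \eqref{chain}, the energy inequality \eqref{EI} is then \emph{equivalent} to
\begin{equation}\label{kin}
\frac12\|\uu(t)\|^2\le\frac12\|\uu(s)\|^2+\int_s^t\langle\GG,\uu\rangle\dd\tau.
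\end{equation}
Moreover, \eqref{EI} with $s=0$ and coercivity give
\begin{equation}\label{bound}
\|\uu(t)\|+\|\phi(t)\|_{H^2}+\int_0^t\big(\|\nabla\uu\|^2+\|\nabla\mu\|^2\big)\dd\tau\le C.
\end{equation}
Here and below, $C$ depends only on $\Omega,\eta,\nu,m$, the exponents involved, and an upper bound for $\|\uu_0\|+\|\phi_0\|_{H^2}$. In particular, $\phi$ ranges in a fixed compact interval, on which $\nu,m,\nu',m'$ are bounded.

\subsection{Existence}

\textbf{The Galerkin approximation.} We seek $\uu_n(t)\in\mathbf V_n$ and $\phi_n(t)\in W_n$, with initial values $Q_n\uu_0$ and $\Pi_n\phi_0$, which solve \eqref{sys} for all $\vv\in\mathbf V_n$ and $\psi\in W_n$. Here $\GG_n$ and $\JJ_n$ are given by \eqref{GJ} with $\mu$ replaced by
\[
\mu_n=\Pi_n\mu(\phi_n)=\Delta^2\phi_n+\Pi_nL(\phi_n).
\]
This is an ordinary differential equation with a locally Lipschitz right-hand side. Take $\vv=\uu_n$ and $\psi=\mu_n$. Since $(\partial_t\phi_n,\mu_n)=\frac{\mathrm d}{\mathrm dt}E(\phi_n)$, identity \eqref{cancel} gives \eqref{EI} with equality. Hence the solution is global and satisfies \eqref{bound} uniformly in $n$.

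By \eqref{muom} and \eqref{N1},
\[
\|\nabla\Delta^2\phi_n\|\le\|\nabla\mu_n\|+C\|\phi_n\|_{H^3}\le\|\nabla\mu_n\|+\tfrac12\|\nabla\Delta^2\phi_n\|+C.
\]
The time derivatives are read off from the equations, using $|b(\uu_n,\uu_n,\vv)|\le\|\uu_n\|_{L^4}^2\|\nabla\vv\|$ and \eqref{GN}. With $g_n=1+\|\nabla\mu_n\|$ we obtain
\begin{equation}\label{gn}
\|\phi_n\|_{H^5}+\|\mu_n\|_{H^1}+\|\partial_t\phi_n\|_{(H^1)^*}\le Cg_n,\qquad
\|\partial_t\uu_n\|_{\VV^*}\le C\big(g_n+\|\nabla\uu_n\|^{3/2}\big).
\end{equation}

\textbf{Proof of Theorem \ref{thm:ex}.} By \eqref{bound} and \eqref{gn}, a diagonal subsequence of $(\uu_n,\phi_n)$ converges weakly or weakly-$*$ in the spaces of Definition \ref{def:weak}, for every $T$. By the Aubin--Lions--Simon lemma, its limit $(\uu,\phi)$ also satisfies
\begin{align*}
&\uu_n\to\uu\quad\text{in }L^2(0,T;\mathbf L^4)\cap C([0,T];\VV^*),\\
&\phi_n\to\phi\quad\text{in }L^2(0,T;H^2)\cap C([0,T]\times\overline\Omega).
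\end{align*}
By \eqref{Lip} with $k=0$, $L(\phi_n)\to L(\phi)$ in $L^2(0,T;L^2)$. Thus the weak limit of $\mu_n$ in $L^2(0,T;H^1)$ is $\mu=\mu(\phi)$. Since $\phi_n$, $\nu(\phi_n)$ and $m(\phi_n)$ converge uniformly, $\GG_n\rightharpoonup\GG$ in $L^2(0,T;\VV^*)$ and $\JJ_n\rightharpoonup\JJ$ in $L^2(0,T;\mathbf L^2)$. Also $\uu_n\otimes\uu_n\to\uu\otimes\uu$ in $L^1(0,T;\mathbf L^2)$. We therefore obtain \eqref{sys} for test functions in $\bigcup_n\mathbf V_n$ and $\bigcup_nW_n$, and then for all test functions by density. The initial values are attained. The regularity of $\omega$ and the global bounds follow from \eqref{muom} and \eqref{bound}.

It remains to prove \eqref{kin}. The approximations satisfy
\[
\frac12\|\uu_n(t)\|^2+\int_s^t\big\|\sqrt{2\nu(\phi_n)}\,D\uu_n\big\|^2\dd\tau=\frac12\|\uu_n(s)\|^2-\int_s^t(\phi_n\nabla\mu_n,\uu_n)\dd\tau.
\]
Along a further subsequence, $\uu_n(s)\to\uu(s)$ in $\HH$ for $s=0$ and for a.a.\ $s>0$. For these $s$ the right-hand side converges. For every $t$ we have $\uu_n(t)\rightharpoonup\uu(t)$ in $\HH$. Weak lower semicontinuity on the left gives \eqref{kin}, and hence \eqref{EI}. \hfill$\square$

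\subsection{Conditional uniqueness}

Consider two weak solutions as in Theorem \ref{thm:un}. A hat denotes their difference, as in $\hu=\uu_1-\uu_2$.

\begin{lemma}\label{lem:form}
Each of {\rm(a)}, {\rm(b)}, {\rm(c)} implies that there is $\beta\in L^1(0,T)$ such that, for a.a.\ $t$,
\begin{equation}\label{form}
|b(\vv,\uu_1(t),\vv)|\le\frac{\nu_*}2\|\nabla\vv\|^2+\beta(t)\|\vv\|^2\qquad\text{for all }\vv\in\VV.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\vv$ and put $\ell(\zz)=-((\vv\cdot\nabla)\vv,\zz)$. For $\zz\in\mathbf H^1$ this equals $b(\vv,\zz,\vv)$. H\"older's inequality and \eqref{GN}, applied to these two expressions, give
\begin{align*}
|\ell(\zz)|&\le C\|\zz\|_{L^p}\|\vv\|^{1-\frac3p}\|\nabla\vv\|^{1+\frac3p}&&(3<p\le\infty),\\
|\ell(\zz)|&\le C\|\nabla\zz\|_{L^p}\|\vv\|^{2-\frac3p}\|\nabla\vv\|^{\frac3p}&&(\tfrac32<p\le\infty,\ \zz\in\mathbf H^1).
\end{align*}
In cases (a) and (b), these say that
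\begin{equation}\label{tri}
|\ell(\uu_1(t))|\le CN(t)\|\vv\|^{\frac2q}\|\nabla\vv\|^{2-\frac2q}\quad\text{with }N\in L^q(0,T).
\end{equation}
In case (c) with $s<1$ and $p>3$, interpolating the functional $\ell$ between $\mathbf L^p$ and $\mathbf W^{1,p}$ gives \eqref{tri} with $N=\|\uu_1\|_{W^{s,p}}$. The rest of (c) reduces to (a) and (b) by Sobolev embedding. Indeed, if $s<1$ and $p\le3$, then $W^{s,p}\subset L^r$ with $\frac3r=1-\frac2q\in(0,1)$. If $s\ge1$, then $W^{s,p}\subset W^{1,r}$ with $\frac3r=2-\frac2q\in(0,2)$. Finally, Young's inequality turns \eqref{tri} into \eqref{form} with $\beta=CN^q$.
\end{proof}

\begin{lemma}\label{lem:double}
If \eqref{form} holds, then for a.a.\ $t$,
\begin{equation}\label{rel}
\frac12\|\hu(t)\|^2\le\int_0^t\big[\langle\widehat\GG,\hu\rangle-b(\hu,\uu_1,\hu)\big]\dd\tau.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Phi(\tau,t)=(\uu_1(\tau),\uu_2(t))$. Its weak partial derivatives $\langle\partial_t\uu_1(\tau),\uu_2(t)\rangle$ and $\langle\partial_t\uu_2(t),\uu_1(\tau)\rangle$ are integrable on $(0,T)^2$. By \eqref{sys} and the antisymmetry of $b$, their sum is
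\[
\Psi(\tau,t)=\langle\GG_1(\tau),\uu_2(t)\rangle+\langle\GG_2(t),\uu_1(\tau)\rangle+b(\vv,\uu_1(\tau),\vv),\qquad \vv=\uu_1(\tau)-\uu_2(t).
\]
Let $\chi\in C_c^\infty(0,T)$. Test the identity $(\partial_\tau+\partial_t)\Phi=\Psi$ with $\chi(t)\rho(\tau-t)$, where $\rho$ is an arbitrary test function supported in a short interval $(0,h_0)$. This shows that, for a.a.\ $h\in(0,h_0)$,
\[
-\int\chi'(t)\Phi(t+h,t)\dd t=\int\chi(t)\Psi(t+h,t)\dd t.
\]
Let $h\to0$. Translations are continuous in $L^2(0,T;\VV)$ and $L^2(0,T;\VV^*)$. Hence the left-hand side converges, and $\Psi(t+h,t)\to\Psi(t,t)$ in measure. By \eqref{form} and \eqref{bound},
\[
|\Psi(\tau,t)|\le\kappa(\tau)+\kappa(t),\qquad
\kappa=C\Big(\beta+\sum_{i=1,2}\big(\|\GG_i\|_{\VV^*}^2+\|\nabla\uu_i\|^2\big)\Big)\in L^1(0,T).
\]
So the functions $\Psi(\cdot+h,\cdot)$ are uniformly integrable. Vitali's theorem gives $\frac{\mathrm d}{\mathrm dt}(\uu_1,\uu_2)=\Psi(t,t)$ in the sense of distributions.

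Weak continuity and \eqref{kin} imply that $\uu_i(t)\to\uu_0$ in $\HH$ as $t\to0$. Thus
\[
(\uu_1(t),\uu_2(t))=\|\uu_0\|^2+\int_0^t\Psi(\tau,\tau)\dd\tau\quad\text{for a.a. }t.
\]
Subtracting this from the sum of the two inequalities \eqref{kin} with $s=0$ gives \eqref{rel}.
\end{proof}

\textbf{Proof of Theorem \ref{thm:un}.} Set
\[
\delta=\big(\|\hu\|^2+\|\Delta\hp\|^2\big)^{1/2},\qquad d=\|\nabla\Delta^2\hp\|,\qquad g=1+\|\nabla\uu_2\|+\|\nabla\mu_2\|+\|\phi_2\|_{H^3}.
\]
Then $\delta$ is bounded and $g\in L^2(0,T)$. Taking $\psi=1$ in \eqref{sys} shows that $\hp$ has mean zero. Hence $\|\hp\|_{H^2}\le C\delta$, and $\hp$, $\nu(\phi_1)-\nu(\phi_2)$ and $m(\phi_1)-m(\phi_2)$ are bounded pointwise by $C\delta$. By \eqref{Lip} and \eqref{N1},
\begin{equation}\label{muhat}
\|\nabla\hm-\nabla\Delta^2\hp\|\le C\big(\|\hp\|_{H^3}+g\delta\big)\le\varepsilon d+C_\varepsilon g\delta.
\end{equation}
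Now
\[
\widehat\JJ=m(\phi_1)\nabla\hm+(m(\phi_1)-m(\phi_2))\nabla\mu_2-\phi_1\hu-\hp\,\uu_2,
\]
so a small $\varepsilon$ gives $\|\widehat\JJ-m(\phi_1)\nabla\Delta^2\hp\|\le\frac{m_*}4d+Cg\delta$. By \eqref{chain} and \eqref{sys},
\begin{equation}\label{phihat}
\frac12\frac{\mathrm d}{\mathrm dt}\|\Delta\hp\|^2=-(\widehat\JJ,\nabla\Delta^2\hp)\le-\frac{m_*}2d^2+Cg^2\delta^2.
\end{equation}
Similarly, using \eqref{muhat} with $\varepsilon=1$,
\begin{align*}
\langle\widehat\GG,\hu\rangle&=-(2\nu(\phi_1)D\hu,D\hu)-\big(2(\nu(\phi_1)-\nu(\phi_2))D\uu_2,D\hu\big)-(\phi_1\nabla\hm+\hp\nabla\mu_2,\hu)\\
&\le-\nu_*\|\nabla\hu\|^2+Cg\delta\|\nabla\hu\|+C(d+g\delta)\delta\\
&\le-\frac{\nu_*}2\|\nabla\hu\|^2+\frac{m_*}2d^2+Cg^2\delta^2.
\end{align*}
Insert this and \eqref{form} into \eqref{rel}, and add the time integral of \eqref{phihat}. We get
\[
\delta(t)^2\le C\int_0^t(g^2+\beta)\,\delta^2\dd\tau\quad\text{for a.a. }t,
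\]
and Gronwall's lemma yields $\delta=0$. \hfill$\square$

\section{Local Strong Solutions}

Multiplying \eqref{NS} by $\uu$ shows that a strong solution satisfies \eqref{kin} with equality. It is therefore a weak solution and obeys \eqref{bound}. It also satisfies condition (a) of Theorem \ref{thm:un} with $(p,q)=(6,4)$, so it is unique. Only existence and continuation remain to be proved.

\subsection{Local well-posedness}

We estimate the velocity first, using nothing about the phase beyond \eqref{bound}.

\begin{lemma}\label{lem:u}
Let $(\uu,\phi,\mu)$ be a Galerkin solution or a strong solution, and put $y=\|\nabla\uu\|^2$. Let $\beta=\|\uu\|_{L^p}^q$ with $\frac2q+\frac3p=1$ and $3<p\le\infty$, or let $\beta=\|\nabla\uu\|_{L^3}^2$. Then
\begin{equation}\label{y}
y'+\frac{\nu_*}2\|\Ast\uu\|^2\le C\beta y+C\big(1+\|\nabla\mu\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\nu$ for $\nu(\phi)$, so that $\|\nabla\nu\|_{L^6}\le C$. For $\vv\in\WW$ and $\pi$ as in \eqref{stokes},
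\[
-\nabla\cdot(2\nu D\vv)=\nu\Ast\vv-\nabla(\nu\pi)+(S\vv)\nabla\nu,\qquad S\vv:=\pi I-2D\vv.
\]
The linear map $S$ is bounded from $\WW$ to $\mathbf H^1$, hence compact from $\WW$ to $\mathbf L^3$. Thus $S(I-Q_j)\to0$ in operator norm as $j\to\infty$. All norms on $\mathbf V_j$ are equivalent, so $\|S\vv\|_{L^3}\le\varepsilon\|\Ast\vv\|+C_\varepsilon\|\vv\|$. Since $\Ast\vv$ is orthogonal to gradients, we conclude that
\[
-(\nabla\cdot(2\nu D\vv),\Ast\vv)\ge\nu_*\|\Ast\vv\|^2-C\|S\vv\|_{L^3}\|\Ast\vv\|\ge\frac{\nu_*}2\|\Ast\vv\|^2-C\|\vv\|^2.
\]
Testing the momentum equation with $\Ast\uu$, which is admissible in both cases, now gives
\[
\frac12y'+\frac{\nu_*}2\|\Ast\uu\|^2\le C+\big(\|(\uu\cdot\nabla)\uu\|+C\|\nabla\mu\|\big)\|\Ast\uu\|.
\]
By H\"older's inequality and \eqref{GN}, $\|(\uu\cdot\nabla)\uu\|$ is bounded by each of
\[
C\|\uu\|_{L^p}\|\nabla\uu\|^{1-\frac3p}\|\Ast\uu\|^{\frac3p}\qquad\text{and}\qquad C\|\nabla\uu\|_{L^3}\|\nabla\uu\|.
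\]
Young's inequality gives \eqref{y}.
\end{proof}

Once the velocity is controlled, the phase function stays regular.

\begin{lemma}\label{lem:phi}
Let $\phi_0\in H^5_N$ and $T<\infty$. If $\partial_t\uu_n$ is bounded in $L^2(0,T;\HH)$, then $g_n$ is bounded in $L^\infty(0,T)$ and $\partial_t\phi_n$ is bounded in $L^2(0,T;H^2_N)$.
\end{lemma}

\begin{proof}
Drop the index $n$ and denote time derivatives by a subscript. Since $\|\phi\uu\|\le C$, we can choose a constant $c_0$, independent of $n$, such that
\[
Y:=c_0+\int_\Omega\Big(\frac12m(\phi)|\nabla\mu|^2-\phi\uu\cdot\nabla\mu\Big)\dd x
\]
satisfies $C^{-1}g^2\le Y\le Cg^2$. Differentiation gives
\[
Y'=(\JJ,\nabla\mu_t)+\frac12\big(m'(\phi)\phi_t,|\nabla\mu|^2\big)-(\phi_t\uu+\phi\uu_t,\nabla\mu).
\]
Taking $\psi=\mu_t\in W_n$ in \eqref{sys}, we find
\[
(\JJ,\nabla\mu_t)=-(\phi_t,\mu_t)=-\|\Delta\phi_t\|^2-(\phi_t,\partial_tL(\phi)).
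\]
The function $\phi_t$ has mean zero. So \eqref{Lip} with $k=0$, applied to difference quotients, and \eqref{N2} give $\|\partial_tL(\phi)\|+\|\phi_t\|_{L^\infty}\le C\|\Delta\phi_t\|$. Hence
\[
Y'+\|\Delta\phi_t\|^2\le C\|\Delta\phi_t\|\big(\|\phi_t\|+g^2\big)+Cg\|\uu_t\|.
\]
By \eqref{N2} and \eqref{gn}, $\|\phi_t\|\le\varepsilon\|\Delta\phi_t\|+C_\varepsilon g$. Therefore
\[
Y'+\frac12\|\Delta\phi_t\|^2\le Cg^2Y+\|\uu_t\|^2.
\]
Here $\int_0^Tg^2\dd t\le C(1+T)$ by \eqref{bound}, and $Y(0)\le C(1+\|\phi_0\|_{H^5}^2)$ by \eqref{muom}. Gronwall's lemma finishes the proof.
\end{proof}

\textbf{Proof of Theorem \ref{thm:loc}.} Apply \eqref{y} to $y_n=\|\nabla\uu_n\|^2$ with $\beta=\|\uu_n\|_{L^6}^4\le Cy_n^2$. By \eqref{bound}, there is a constant $C_1$ such that, for $t\le1$,
\[
y_n(t)+\frac{\nu_*}2\int_0^t\|\Ast\uu_n\|^2\dd\tau\le M+C_1\int_0^ty_n^3\dd\tau,\qquad M:=\|\nabla\uu_0\|^2+C_1.
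\]
By continuity, $y_n\le2M$ on $[0,T_0]$, where $T_0=\min\{1,(8C_1M^2)^{-1}\}$. This time has the asserted dependence on the data, and $\uu_n$ is bounded in $L^\infty(0,T_0;\VV)\cap L^2(0,T_0;\WW)$. The Galerkin equation gives
\begin{align*}
\|\partial_t\uu_n\|&\le\|\nabla\cdot(2\nu(\phi_n)D\uu_n)\|+\|(\uu_n\cdot\nabla)\uu_n\|+\|\phi_n\nabla\mu_n\|\\
&\le C(1+\|\nabla\uu_n\|)\|\Ast\uu_n\|+Cg_n,
\end{align*}
so Lemma \ref{lem:phi} applies on $[0,T_0]$. In view of \eqref{gn} and \eqref{muom}, the weak solution constructed in Section 3.1 has all the regularity of Definition \ref{def:strong} for $\uu$ and $\partial_t\phi$. It also has the stated $L^\infty$-in-time regularity for $\phi$, $\mu$ and $\omega$.

The rest is regularity for the Neumann Laplacian. Since $m(\phi)\in L^\infty(0,T_0;W^{1,\infty})$, we may replace $\psi$ by $\psi/m(\phi)$ in \eqref{weak}. This shows that $\mu$ is a weak solution of
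\[
-\Delta\mu=\frac{\nabla m(\phi)\cdot\nabla\mu-\partial_t\phi-\uu\cdot\nabla\phi}{m(\phi)}\in L^2(0,T_0;L^2),\qquad\partial_{\mathbf n}\mu=0.
\]
Thus $\mu\in L^2(0,T_0;H^2_N)$, and \eqref{CH} holds almost everywhere. Because $H^2$ and $H^4$ are algebras, the equations
\[
-\Delta\omega=\mu-(f'(\phi)+\eta)\omega,\qquad -\Delta\phi=\omega-f(\phi)
\]
give in turn $\omega\in L^2(0,T_0;H^4)$ and $\phi\in L^2(0,T_0;H^6)$. Finally, the field
\[
\mu\nabla\phi-\partial_t\uu-(\uu\cdot\nabla)\uu+\nabla\cdot(2\nu(\phi)D\uu)\in L^2(0,T_0;\mathbf L^2)
\]
is orthogonal to $\HH$ for a.a.\ $t$. It therefore equals $\nabla P$ with $P\in L^2(0,T_0;H^1)$. \hfill$\square$

\subsection{Blow-up criteria}

\textbf{Proof of Theorem \ref{thm:bu}.} For $p<3$, condition (b) implies condition (a), by the embedding $W^{1,p}\subset L^{3p/(3-p)}$. In every case, then, one of the functions $\beta$ in Lemma \ref{lem:u} belongs to $L^1(0,T_1)$. By \eqref{y}, \eqref{bound} and Gronwall's lemma, $\|\nabla\uu\|+\|\phi\|_{H^2}$ is bounded on $[0,T_1)$.

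For a.a.\ $t_0<T_1$ we have $(\uu(t_0),\phi(t_0))\in\VV\times H^5_N$. Theorem \ref{thm:loc} provides a strong solution on $[t_0,t_0+T_0]$ starting from this value, with $T_0$ independent of $t_0$. Choose $t_0>T_1-T_0$. By uniqueness, the new solution agrees with the given one on $[t_0,T_1)$, and so extends it beyond $T_1$. \hfill$\square$

\section{Appendix: Regularity of the Pressure}

We show that $P\in L^2(0,T;H^1)$ cannot be replaced by $P\in L^\infty(0,T;H^1)$ in Definition \ref{def:strong}. For the Navier--Stokes equations, singular behavior of the pressure at $t=0$ is known from Heywood and Walsh \cite{HW}. An explicit example suffices here.

Assume $0\in\Omega$, and let $\zeta\in C_c^\infty(\Omega)$ be radial and equal to $1$ near $0$. Take
\[
\phi_0=0,\qquad \uu_0(x)=\zeta(x)|x|^{-4/3}(-x_2,x_1,0).
\]
Then $\nabla\cdot\uu_0=0$ and $|\nabla\uu_0|\le C|x|^{-4/3}\in L^2$, so $\uu_0\in\VV$. The Galerkin solutions have $\phi_n\equiv0$. By Theorem \ref{thm:un}, any strong solution on an interval $[0,T]$ thus has $\phi\equiv0$ and constant viscosity. For $\psi\in C_c^\infty(\Omega)$, equation \eqref{NS} gives
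\[
(\nabla P,\nabla\psi)=-((\uu\cdot\nabla)\uu,\nabla\psi)\quad\text{for a.a. }t.
\]
Suppose that $P\in L^\infty(0,T;H^1)$. Since $\uu\in C([0,T];\VV)$, letting $t\to0$ yields a constant $K$ with
\begin{equation}\label{contra}
|((\uu_0\cdot\nabla)\uu_0,\nabla\psi)|\le K\|\nabla\psi\|\qquad\text{for all }\psi\in C_c^\infty(\Omega).
\end{equation}
Near the origin, $(\uu_0\cdot\nabla)\uu_0=-|x|^{-8/3}(x_1,x_2,0)$. Take $\psi(x)=\psi_1(x/r)$, where $\psi_1\ne0$ is a radial, radially nonincreasing test function. For small $r>0$, the two sides of \eqref{contra} equal $c_1r^{1/3}$ and $Kc_2r^{1/2}$, with $c_1,c_2>0$. This is impossible as $r\to0$.

\end{document}
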